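\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\subjclass[2020]{14E08, 14D06, 14M15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\providecommand{\CC}{\mathbb C}
\providecommand{\ZZ}{\mathbb Z}
\providecommand{\A}{\mathbb A}
\providecommand{\PP}{\mathbb P}
\providecommand{\LL}{\mathbb L}
\providecommand{\Gr}{\mathrm{Gr}}
\providecommand{\SB}{\mathrm{SB}}
\providecommand{\OO}{\mathscr O}
\providecommand{\XX}{\mathscr X}
\providecommand{\Kt}{\mathscr K}
\providecommand{\one}{\mathbf 1}

\title[Hypersurfaces of Grassmannians via point blow-ups]
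{Stable rationality of hypersurfaces of Grassmannians via point blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motivic volume of Nicaise and Shinder obstructs stable rationality by
means of degenerations. Using degenerations inside mock toric varieties,
Yoshino proved that the stable irrationality of very general hypersurfaces of
degree $d$ passes from $\PP^{2n-5}_\CC$ to $\Gr_\CC(2,n)$.

We give a short proof of this theorem. We blow up finitely many points of the
Grassmannian and split off the exceptional divisor from the hypersurface $d$
times, each time in a pencil. Neither tropical geometry nor the variation of
stable birational types is needed. The same proof passes from $\PP^{N-1}_\CC$
to any smooth projective variety of dimension $N\geq 3$ and degree at least
two, and in particular to $\Gr_\CC(k,n)$ for $2\leq k\leq n-2$.
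\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The motivic obstruction and the main theorem}
One can often show that a variety is not stably rational by degenerating it and
comparing the stable birational types of the pieces. We begin with the form of
this method that we use.

We work over $\CC$. Varieties are integral, and $\Kt$ is the field of Puiseux
series in $t$, an algebraic closure of $\CC(\!(t)\!)$. Two varieties are
\emph{stably birational} if they become birational after each is multiplied by
a projective space. A \emph{stably rational} variety is one that is stably
birational to a point. Let $\ZZ[\SB_\CC]$ be the free abelian group on the
stable birational classes of complex varieties, and let $\one$ be the class of
a point. For a smooth proper scheme $Z$, let $\{Z\}\in\ZZ[\SB_\CC]$ be the sum
of the classes of its connected components. Thus $\{Z\}=\one$ exactly when $Z$
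is a stably rational variety.

Our proof uses only Bertini's theorem and the following two general results.

\begin{proposition}[Nicaise--Shinder \cite{NS19}]\label{prop:NS}\leavevmode
\begin{enumerate}
\item[(a)] Let $\XX$ be a regular scheme, flat and proper over $\CC[[t]]$.
Suppose that its special fiber is a reduced simple normal crossing divisor
$Y+E$, where $Y$ and $E$ are smooth but possibly disconnected. If $\XX_\Kt$ is
stably rational, then
\[
  \{Y\}+\{E\}-\{Y\cap E\}=\one .
\]
\item[(b)] For a smooth proper family over a complex variety, either every
geometric fiber is stably rational, or the fiber over a very general complex
point is not stably rational.
\end{enumerate}
\end{proposition}

Part (a) is the two-divisor case of \cite[Corollary 3.1.4 and Theorem
4.1.1]{NS19}, read through the Larsen--Lunts isomorphism
$K_0(\mathrm{Var}_\CC)/(\LL)\cong\ZZ[\SB_\CC]$ \cite{LL03}. The left side of
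the formula is called the \emph{stable birational volume} of $\XX_\Kt$.
Part (b) follows from \cite[Corollary 4.1.5]{NS19}, which says that the points
of the base with stably rational geometric fiber form a countable union of
closed subsets.

Our purpose is to give a simple proof of the main theorem of Yoshino's paper
\cite{Y24}. A \emph{hypersurface of degree $d$} in a projective variety
$G\subset\PP^M$ is a divisor cut out on $G$ by a form of degree $d$.
Grassmannians carry the Pl\"ucker embedding, and $n\geq4$ as in
\cite[Section 4]{Y24}.

\begin{theorem}[Yoshino; see Theorem \ref{thm:grass}]\label{thm:intro}
Let $n\geq 4$ and $d\geq1$. Suppose that a very general hypersurface of degree
$d$ in $\PP^{2n-5}$ is not stably rational. Then neither is a very general
hypersurface of degree $d$ in $\Gr(2,n)$.
\end{theorem}

The proof uses nothing about $\Gr(2,n)$ except that it is smooth, has dimension
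$2n-4$, and is not a linear space. It therefore gives more.

\begin{theorem}[See Theorem \ref{thm:general}]\label{thm:intro-general}
Let $G\subset\PP^M$ be a smooth projective variety of dimension $N\geq3$ and
degree at least $2$, and let $1\leq m\leq d$. Suppose that a very general
hypersurface of degree $m$ in $\PP^{N-1}$ is not stably rational. Then neither
is a very general hypersurface of degree $d$ in $G$.
\end{theorem}

\subsection{The two difficulties}
A proof of Theorem \ref{thm:intro} by degeneration has two tasks.
\begin{itemize}
\item[1.] Find a model with mild singularities in which a hypersurface of
$\PP^{2n-5}$ appears as a stratum.
\item[2.] Show that the other strata do not cancel this one in the volume.
\end{itemize}
They are handled in \cite{Y24} as follows.
\begin{itemize}
\item[1.] The tropical method of Nicaise and Ottem \cite{NO22} is extended to
mock toric varieties. An open subset of $\Gr(2,n)$ is compactified to such a
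variety, and a computation with fans expresses the volume as a sum over seven
cones.
\item[2.] One stratum is moved while the others stay fixed or rational. Its
class changes by the theorem on variation of stable birational types
\cite[Corollary 4.2]{NO22}, which goes back to Shinder \cite{Sh19}.
\end{itemize}

\subsection{Blowing up points}
The space $\PP^{2n-5}$ that occurs in \cite{Y24} can be read as the
projectivized tangent space of $\Gr(2,n)$ at a point, that is, as the
exceptional divisor of a blow-up. This suggests a different way to handle both
tasks.
\begin{itemize}
\item[1.] We blow up the $r=\deg G$ points of a general linear section of $G$.
Let $E=E_1+\dots+E_r$ be the exceptional divisor and $H$ the hyperplane class.
A pencil degenerates a divisor of class $dH-(m-1)E$ to $Y+E$, where $Y$ has
class $dH-mE$. Each $Y\cap E_i$ is a hypersurface of degree $m$ in $\PP^{N-1}$.
\item[2.] The $E_i$ are rational, and the single class $\{Y\}$ cannot cancel
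$r\geq2$ stably irrational classes $\{Y\cap E_i\}$. So if the generic member of
the pencil is stably rational and $Y$ is very general, the $Y\cap E_i$ are
stably rational. The volume formula then shows that $Y$ is stably rational too,
and we can pass from $m$ to $m+1$.
\end{itemize}
Pencils of this kind, and the idea of finding the obstruction in an
intersection of components, are taken from Nicaise and Ottem; see
\cite[Example 3.2.4]{NO21} and \cite{NO22}. Excluding cancellation by looking
at the coefficient of $\one$ is also a known device, used for instance in
\cite{O26}. What we add is the use of several exceptional divisors at once,
together with the induction on the multiplicity $m$.

\subsection{Earlier work on hypersurfaces of Grassmannians}
Besides \cite{Y24}, the closest results known to us are these.
\begin{itemize}
\item Yoshino gave another proof of Theorem \ref{thm:intro} in
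\cite[Theorem 6.4]{Y25}. It works with sch\"on affine varieties and again rests
on a tropical degeneration.
\item Nicaise and Ottem \cite{NO22} proved a transfer result between projective
spaces: stable irrationality of very general hypersurfaces passes from degree
$d$ in $\PP^{N-1}$ to degree $d+1$ in $\PP^{N-1}$ and in $\PP^N$.
\item Lange and Zhang \cite{LZ25} bounded from below the torsion order of very
general hypersurfaces in $\Gr(k,n)$. This gives stable irrationality in a
logarithmic range of degrees. Their argument starts from particular affine
hypersurfaces, rather than from the hypothesis of Theorem \ref{thm:intro}.
\item That hypothesis holds in a logarithmic range by Schreieder \cite{S19}.
Recent preprints establish it for $d\geq5$ \cite{H26} and for $d\geq4$
\cite{BBPZ26}. We do not use these results to prove Theorems \ref{thm:intro}
and \ref{thm:intro-general}.
\end{itemize}

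\subsection{Outline of the paper}
Section \ref{sec:pencil} applies the volume formula to a pencil. Section
\ref{sec:blowup} introduces the linear systems on the blow-up and proves the
induction step. Section \ref{sec:application} deduces the theorems and explicit
degree bounds.

\section{Stable birational volume of a pencil}\label{sec:pencil}

The next proposition is a special case of the formula for strictly toroidal
models in \cite{NO21}. We derive it from Proposition \ref{prop:NS}(a), since
this takes only one blow-up.

\begin{proposition}\label{prop:pencil}
Let $X$, $Y$, $E$ be smooth, possibly disconnected, divisors on a smooth
projective variety $B$. Assume that $X+Y+E$ is a reduced simple normal crossing
divisor and that $X\sim Y+E$. Choose equations $x$, $y$, $e$ for them, so that
$x$ and $ye$ are sections of the same line bundle, and let $X_t\subset B_\Kt$
be the divisor $ye=tx$. Then:
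\begin{enumerate}
\item[(a)] $X_t$ is smooth.
\item[(b)] If $X_t$ is stably rational, then $\{Y\}+\{E\}-\{Y\cap E\}=\one$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The divisor $X_t$ is the geometric generic member of a pencil that has a
smooth member, namely $X$.

(b) Assume first that $X\cap Y=\emptyset$. Let $\XX\subset B\times\A^1$ be
defined by $ye=tx$. Its fiber over $t=0$ is $Y+E$. At a point of this fiber
lying on $Y$, the section $x$ is invertible, so $\XX$ is locally the graph of
the function $t=ye/x$ on $B$. At any other point of the fiber, $y$ is
invertible and the equation reads $e=tx/y$, so $\XX\to\A^1$ is smooth there.
Hence the base change of $\XX$ to $\CC[[t]]$ satisfies the hypotheses of
Proposition \ref{prop:NS}(a), which gives the formula.

In general, let $\beta\colon B'\to B$ be the blow-up of $C=X\cap Y$, which is
smooth of codimension two. Let $F$ be the exceptional divisor, and put
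\[
  X'=\beta^*X-F,\qquad Y'=\beta^*Y-F,\qquad X'_t=\beta^*X_t-F_\Kt,
  \qquad E'=\beta^*E .
\]
The divisors $X$, $Y$, $X_t$ are smooth and contain the center, so $X'$, $Y'$,
$X'_t$ are their strict transforms and map isomorphically onto them. Moreover
$X'\cap Y'=\emptyset$. Since $E$ is transverse to $C$, the divisor $E'$ is the
blow-up of $E$ along $E\cap C$. Thus $E'$ is smooth and $\{E'\}=\{E\}$. As $E'$
is the full preimage of $E$, we have isomorphisms of schemes
$X'\cap E'\cong X\cap E$ and $Y'\cap E'\cong Y\cap E$. In particular,
$X'+Y'+E'$ has simple normal crossings. Dividing $ye=tx$ by an equation of $F$
shows that $X'_t$ is the divisor attached to the triple $(X',Y',E')$. The first
case, applied to this triple, gives the formula.
\end{proof}

\section{Linear systems on the blow-up of a linear section}\label{sec:blowup}

We use the following notation in this section.
\begin{itemize}
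\item $G\subset\PP^M$ is a smooth projective variety of dimension $N\geq3$ and
degree $r\geq2$, and $d$ is a positive integer.
\item $\ell_1,\dots,\ell_N$ are general linear forms. By Bertini's theorem they
cut out $r$ distinct reduced points $p_1,\dots,p_r$ on $G$.
\item $B\to G$ is the blow-up of these points, $E=E_1+\dots+E_r$ is its
exceptional divisor, and $e$ is an equation of $E$. We write $H$ for the
pullback of the hyperplane class, and we regard forms on $\PP^M$ as sections of
multiples of $H$.
\item $s_j=\ell_j/e\in H^0(B,\OO_B(H-E))$ for $1\leq j\leq N$. The $\ell_j$
generate the ideal of the center of the blow-up. Hence $s_1,\dots,s_N$ have no
common zero on $B$, and they restrict to homogeneous coordinates on each
$E_i\cong\PP^{N-1}$.
\item For $0\leq m\leq d$, the subspace $V_m\subset H^0(B,\OO_B(dH-mE))$ is
spanned by the products $g(s_1,\dots,s_N)\,h$, where $g$ is a form of degree
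$m$ and $h$ is a form of degree $d-m$ on $\PP^M$. Its linear system is $|V_m|$.
\end{itemize}

\begin{lemma}\label{lem:systems}
Let $0\leq m\leq d$.
\begin{enumerate}
\item[(a)] The system $|V_m|$ has no base points.
\item[(b)] The restriction $V_m\to H^0(E_i,\OO_{E_i}(m))$ is surjective for
each $i$.
\item[(c)] If $m\geq1$, then $eV_m\subset V_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the $s_j$ have no common zero, and neither do the forms
$h$. For (b), fix $h$ with $h(p_i)\neq0$ and let $g$ vary. Part (c) follows
from $es_j=\ell_j$.
\end{proof}

\begin{definition}
A linear system with smooth general member is \emph{stably rational} if all of
its smooth members, over all algebraically closed extensions of $\CC$, are
stably rational.
\end{definition}

Apply Proposition \ref{prop:NS}(b) to the family of smooth members. It shows
that if such a system is not stably rational, then a very general complex
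member is not stably rational. In particular, the system is stably rational as
soon as its general complex member is.

We now prove the induction step.

\begin{proposition}\label{prop:step}
Let $1\leq m\leq d$, and assume that $|V_{m-1}|$ is stably rational. Then:
\begin{enumerate}
\item[(a)] $|\OO_{\PP^{N-1}}(m)|$ is stably rational.
\item[(b)] $|V_m|$ is stably rational.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:systems}(a) and Bertini's theorem, there is a dense open
subset $U\subset|V_m|$ whose members are smooth and transverse to $E$. Let
$Y\in U$. For the same reason, we can choose a smooth $X\in|V_{m-1}|$ such that
$X+Y+E$ is a reduced simple normal crossing divisor.

By Lemma \ref{lem:systems}(c), the pencil spanned by $X$ and $Y+E$ lies in
$|V_{m-1}|$. Its member $X_t$ is smooth by Proposition \ref{prop:pencil}(a), so
it is stably rational by assumption. Since $\{E\}=r\cdot\one$, Proposition
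\ref{prop:pencil}(b) gives
\begin{equation}\label{eq:key}
  \{Y\}+(r-1)\cdot\one=\sum_{i=1}^r\{Y\cap E_i\}
  \qquad\text{for every }Y\in U .
\end{equation}
Each $Y\cap E_i$ is a smooth hypersurface of degree $m$ in $\PP^{N-1}$, and it
is connected because $N\geq3$.

(a) The coefficient of $\one$ on the left side of \eqref{eq:key} is at least
$r-1\geq1$. So for every $Y\in U$, at least one $Y\cap E_i$ is stably rational.
Suppose that (a) fails. Then the equations of the smooth stably rational
hypersurfaces of degree $m$ lie in a countable union of proper closed subsets
of $H^0(\PP^{N-1},\OO(m))$. By Lemma \ref{lem:systems}(b), the preimages of
these subsets under the $r$ restriction maps are proper closed subsets of
$V_m$. Hence for very general $Y\in U$, no $Y\cap E_i$ is stably rational. This
is a contradiction.

(b) By (a), the right side of \eqref{eq:key} equals $r\cdot\one$. Therefore
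$\{Y\}=\one$ for every $Y\in U$, so the general member of $|V_m|$ is stably
rational.
\end{proof}

\section{Application: hypersurfaces of Grassmannians}\label{sec:application}

We first treat an arbitrary ambient variety.

\begin{theorem}\label{thm:general}
Let $G\subset\PP^M$ be a smooth projective variety of dimension $N\geq3$ and
degree at least $2$, and let $1\leq m\leq d$. Suppose that a very general
hypersurface of degree $m$ in $\PP^{N-1}$ is not stably rational. Then neither
is a very general hypersurface of degree $d$ in $G$.
\end{theorem}

\begin{proof}
Suppose that the conclusion fails. By Proposition \ref{prop:NS}(b), every
smooth hypersurface of degree $d$ in $G$ is then stably rational. A general one
misses $p_1,\dots,p_r$, so it is isomorphic to its pullback to $B$. Hence
$|V_0|$ is stably rational. By Proposition \ref{prop:step}(b) and induction, so
is $|V_{m-1}|$. By Proposition \ref{prop:step}(a), every smooth hypersurface of
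degree $m$ in $\PP^{N-1}$ is stably rational, contrary to the hypothesis.
\end{proof}

\begin{remark}
The condition $\deg G\geq2$ cannot be dropped. Take $G=\PP^3$ and $m=d=3$:
smooth plane cubics are not stably rational, whereas smooth cubic surfaces are
rational.
\end{remark}

The case $k=2$ of the next statement is Theorem \ref{thm:intro}, since
$2(n-2)-1=2n-5$.

\begin{theorem}\label{thm:grass}
Let $2\leq k\leq n-2$ and $d\geq1$. Suppose that a very general hypersurface of
degree $d$ in $\PP^{k(n-k)-1}$ is not stably rational. Then neither is a very
general hypersurface of degree $d$ in $\Gr(k,n)$.
\end{theorem}

\begin{proof}
The variety $\Gr(k,n)$ is smooth of dimension $k(n-k)\geq4$. It spans the
Pl\"ucker space and is not equal to it, so its degree is at least $2$. Apply
Theorem \ref{thm:general} with $m=d$.
\end{proof}

For $k=2$, the following is the bound $d\geq3+\log_2(n-3)$, $n\geq5$, obtained
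in \cite{Y24}. See \cite{LZ25} for earlier logarithmic bounds for general $k$.

\begin{corollary}
Let $2\leq k\leq n-2$, $n\geq5$ and $d\geq2+\log_2\bigl(k(n-k)-2\bigr)$. Then a
very general hypersurface of degree $d$ in $\Gr(k,n)$ is not stably rational.
\end{corollary}

\begin{proof}
By \cite[Corollary 1.2]{S19}, a very general hypersurface in $\PP^{q+1}$ of
dimension $q\geq3$ and degree at least $2+\log_2q$ is not stably rational. Take
$q=k(n-k)-2$ and apply Theorem \ref{thm:grass}.
\end{proof}

\begin{remark}
The preprint \cite[Theorem 1.1]{BBPZ26} states that very general quartic
hypersurfaces of every positive dimension are not stably rational. Granting
this, Theorem \ref{thm:general} with $m=4$ applies to every $G$ as in that
theorem and to every $d\geq4$. In particular, it applies to all the
Grassmannians of Theorem \ref{thm:grass}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBPZ26}
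C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka, and Z.~Zhang,
\emph{Stable irrationality of quartic hypersurfaces},
preprint (2026), arXiv:2611.15702.

\bibitem{H26}
J.~Hotchkiss,
\emph{The rationality problem for hypersurfaces of degree at least five},
preprint (2026), arXiv:2610.10509.

\bibitem{LZ25}
J.~Lange and G.~Zhang,
\emph{Torsion order and irrationality of complete intersections},
preprint (2025), arXiv:2510.24258.

\bibitem{LL03}
M.~Larsen and V.~A.~Lunts,
\emph{Motivic measures and stable birational geometry},
Mosc. Math. J. \textbf{3} (2003), 85--95.

\bibitem{NO21}
J.~Nicaise and J.~C.~Ottem,
\emph{A refinement of the motivic volume, and specialization of birational
types}, Rationality of Varieties, Progr. Math., vol.~342, Birkh\"auser, 2021,
pp.~291--322.

\bibitem{NO22}
J.~Nicaise and J.~C.~Ottem,
\emph{Tropical degenerations and stable rationality},
Duke Math. J. \textbf{171} (2022), 3023--3075.

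\bibitem{NS19}
J.~Nicaise and E.~Shinder,
\emph{The motivic nearby fiber and degeneration of stable rationality},
Invent. Math. \textbf{217} (2019), 377--413.

\bibitem{O26}
J.~C.~Ottem,
\emph{Very general quartic sixfolds are not stably rational},
preprint (2026), arXiv:2609.10231.

\bibitem{S19}
S.~Schreieder,
\emph{Stably irrational hypersurfaces of small slopes},
J. Amer. Math. Soc. \textbf{32} (2019), 1171--1199.

\bibitem{Sh19}
E.~Shinder,
\emph{Variation of stable birational types of hypersurfaces},
with an appendix by C.~Voisin, arXiv:1903.02111.

\bibitem{Y24}
T.~Yoshino,
\emph{Stable rationality of hypersurfaces of mock toric variety II},
preprint (2024), arXiv:2407.03354.

\bibitem{Y25}
T.~Yoshino,
\emph{Stable rationality of hypersurfaces in sch\"on affine varieties},
preprint (2025), arXiv:2502.08153.

\end{thebibliography}
\end{document}
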